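\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\begin{document}

\title[Sphere bundles beyond the stable range]
{Fibrewise topological complexity of sphere bundles beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crabb showed that, over a base of small dimension, the fibrewise
topological complexity of a sphere bundle is the order of nilpotence of
a stable cohomotopy Euler class. We enlarge the range of dimensions and
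show that, small parameters apart, the new range is best possible. Over
an arbitrary base the ratio of the two numbers is at most logarithmic in
the dimension, and it can be arbitrarily large. The sequential
complexities of all large orders are determined by the Euler class, with
no hypothesis on the dimension. Projective bundles are treated too.
\end{abstract}
\maketitle

\section*{Introduction}
A point of a Euclidean disc can be pushed to the boundary along a
straight line once a unit vector has been chosen to aim at, and a
boundary point which aims at itself does not move. The space of pairs of
points on a sphere is obtained from the tangent disc bundle by
collapsing its boundary onto the diagonal. So rules for choosing unit
tangent vectors give rules for motion planning.

Let $\xi$ be a real vector bundle of dimension $n+1$ over $B$, and let
$\tau$ be the tangent bundle along the fibres of its sphere bundle
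$S(\xi)$. Write $\TC(\xi)$ for the fibrewise, or parametrized,
topological complexity \cite{CFW} of $S(\xi)\to B$. Farber and
Weinberger \cite{FW} proved that $\TC(\xi)\leq k$ if $k\tau$ has a
nowhere zero section, and gave a cohomological lower bound. Crabb
\cite{crabb} replaced the lower bound by the least integer
$\nu=\nu(\xi)$ for which the stable cohomotopy Euler class satisfies
$\gamma(\tau)^\nu=0$. His theorem gives $\TC(\xi)=\nu$ when
$\dim B<(2\nu-1)n-2$. Since then, Farber and Paul \cite{FP} have
extended the bounds of \cite{FW} to the sequential complexities $\TC_r$,
Minowa \cite{minowa} has studied spherical fibrations over spheres, and
Arora and Daundkar \cite{AD} have compared the ordinary and monoidal
invariants. Crabb's range is the best that I know of, and for fixed
$\nu$ and $n$ the known general upper bounds grow linearly with
$\dim B$.

In Theorem \ref{main} and Corollary \ref{log} we show that
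$$
\TC(\xi)=\nu\quad\text{if}\quad \dim B<2\nu n-2,
$$
and that, whatever the dimension,
$$
\nu\leq\TC(\xi)\leq(\nu+1)\lceil\log_2(\dim B+n+1)\rceil .
$$
Theorem \ref{limits} shows that the new range is sharp when $n\geq2$,
$\nu\geq4$ and $(\nu-1)n\geq9$, that the upper bound of Farber and
Weinberger need not be attained, and that for each $n\geq2$ there are
bundles with $\nu\leq2$ and $\TC(\xi)$ arbitrarily large. I do not know
whether logarithmic growth actually occurs. Theorem \ref{seq} gives
$\nu$ an exact meaning for every bundle: $\TC_r(\xi)=\nu+r-2$ for all
large $r$. Projective bundles and the symmetrized invariants are
considered in Section \ref{proj}.

Notation is fixed in Section \ref{prelim}. The three longer proofs are
deferred to Sections \ref{multiples}, \ref{edge} and \ref{large}. They
depend, respectively, on the work of Arone and Mahowald \cite{AM} on the
Goodwillie tower of a sphere, on Adams' theorem \cite{adams} on the Hopf
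invariant, and on McGibbon's extension \cite{mcgibbon} of Miller's
theorem \cite{miller}.

Throughout, $H^*$ means cohomology with $\Ff_2$-coefficients unless
others are shown, $Q=\Omega^\infty\Sigma^\infty$, and $V^+$ is the
one-point compactification of a vector space $V$, based at $\infty$.

\section{Preliminaries on stable sections}\label{prelim}
We regard a fibration as a homotopy coherent family of spaces indexed by
the base, so that homotopy functors and natural maps can be applied
fibrewise. Fibrations that are fibrewise weakly equivalent are not
distinguished. A compact ENR is a homotopy retract of a finite complex
of no greater dimension, so obstruction theory applies to it as usual.

Let $\alpha$ be a Euclidean vector bundle of dimension $a$ over a
compact ENR $X$. The zero section of $\alpha^+$, considered as a
fibrewise stable map $X\times S^0\to\alpha^+$, is the \emph{stable
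cohomotopy Euler class} $\gamma(\alpha)\in\omega^0(X;\,-\alpha)$. It is
multiplicative, so that $\gamma(k\alpha)=\gamma(\alpha)^k$. A nowhere
zero section $s$ over a closed sub-ENR $A$ has a relative Euler class in
$\omega^0(X,A;\,-\alpha)$. If that class is zero and $\dim X<2(a-1)$,
then $s$ extends to a nowhere zero section over $X$. See
\cite[II, Section 4]{CJ} or \cite[Section 1]{crabb}.

For an unbased space $A$, let $\Sigma A$ be the unreduced suspension,
based at one pole, and let $\Lambda A$ be the space of paths in
$Q\Sigma A$ from that pole to the other. The natural map
$A\to\Lambda A$ is $(2c+1)$-connected if $A$ is $c$-connected
\cite[Section 3]{KW}, and a base point in $A$ gives an equivalence
$\Lambda A\simeq QA$. A \emph{stable section} of a fibration $T\to X$ is
a section of the fibrewise construction $\Lambda T\to X$. Fibrewise maps
carry stable sections to stable sections, and we have the following
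classical facts.

\begin{prop}\label{stable}
{\rm (See \cite[Section 3]{KW}.)}
The sphere bundle $S(\alpha)$ has a stable section if and only if
$\gamma(\alpha)=0$. If $\dim X\leq2c+1$, a fibration over $X$ with
$c$-connected fibres which has a stable section has a section.
\end{prop}

We also use two results of Schwarz \cite{schwarz}. First, a paracompact
base is covered by $k$ open sets over each of which $T$ has a section if
and only if the $k$-fold fibrewise join $T^{*k}$ has a section.

For the second, let $T\to Z$ be a fibration over a connected base, and
suppose that the first non-zero reduced cohomology group of the fibre is
$\Ff_2$, in degree $q$. Then $H^{q+1}(Z,T)=\Ff_2$, where a map is
treated as a pair by forming its mapping cylinder. We call the generator
the \emph{Thom class}, and write $w(T)\in H^{q+1}(Z)$ for its image.
This class lifts to zero in $T$, is preserved by fibrewise maps that are
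non-zero on $H^q$ of the fibres, and satisfies
$$
w(S(\alpha))=w_a(\alpha),\qquad w(T*T')=w(T)\,w(T').
$$

\section{Sphere bundles}\label{spheres}
We start with the geometric construction, in a form that will serve for
projective bundles too. Let $E\to B$ be a map of compact ENRs. By a
\emph{planner of order $k$} we mean an open cover $U_0,\ldots,U_k$ of
$E\times_BE$ with fibrewise maps $\phi_i:[-1,1]\times U_i\to E$ such
that $\phi_i(1,u,v)=u$ and $\phi_i(-1,u,v)=v$. It is \emph{monoidal} if
$\phi_i(t,u,u)=u$ for all $t$ whenever $(u,u)\in U_i$.

\begin{lem}\label{disc}
Let $X\to B$ be a map from a compact ENR and $\alpha$ an
$a$-dimensional Euclidean vector bundle over $X$. Suppose that
$$
\pi=(\pi_+,\pi_-):(D(\alpha),S(\alpha))\to(E\times_BE,\Delta(E))
$$
is a surjective map over $B$ which takes $D(\alpha)-S(\alpha)$
bijectively to the complement of the diagonal. If $\gamma(\alpha)^k=0$
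and $\dim X<(2k+1)a-2$, then $E$ has a monoidal planner of order $k$.
\end{lem}

The extension problem solved in the proof is taken from
\cite[Remark 3.12]{crabb}, where it is posed for the symmetrized
complexity of a projective bundle.

\begin{proof}
Lift $(k+1)\alpha$ to $D(\alpha)$ and consider the section
$w\mapsto(w,\ldots,w)$ over $S(\alpha)$. A change of basis in
$\Rr^{k+1}$ turns it into $(w,0,\ldots,0)$. Its relative Euler class is
therefore the product of $\gamma(\alpha)^k$ with the stable cohomotopy
Thom class of $\alpha$, and is zero. As
$\dim D(\alpha)\leq\dim X+a<2((k+1)a-1)$, the section extends to a
nowhere zero section $(s_0,\ldots,s_k)$ over $D(\alpha)$.

The open set $W_i$ where $s_i\neq0$ contains $S(\alpha)$, and so is
saturated for the quotient map $\pi$. Hence the sets $U_i=\pi(W_i)$ form
an open cover. For $w\in W_i$ put $v_i(w)=s_i(w)/\|s_i(w)\|$ and
$$
\phi_i(\pm t,\pi(w))=\pi_\pm\bigl(tw+(1-t)v_i(w)\bigr),
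\qquad 0\leq t\leq1.
$$
The two formulae agree at $t=0$, because $v_i(w)\in S(\alpha)$. If
$w\in S(\alpha)$, then $v_i(w)=w$ and the path is constant at
$\pi_+(w)=\pi_-(w)$. So $\phi_i$ is well defined, continuous and
monoidal.
\end{proof}

Now let $\xi$ be a Euclidean vector bundle of dimension $n+1\geq2$ over
a connected compact ENR $B$. The bundle $\tau$ over $S(\xi)$, called
$\tilde\zeta$ in \cite{crabb}, has fibre $u^\perp$ at $u$. For $k\geq1$
consider the following conditions, numbered as in that paper.
\smallskip
\par\noindent $(1)_k$ The bundle $k\tau$ has a nowhere zero section.
\par\noindent $(2)_k$ The space $S(\xi)$ is covered by $k$ open sets on
each of which the inclusion is fibrewise homotopic to the antipodal map.
\par\noindent $(3)_k$ The bundle $S(\xi)\to B$ has a monoidal planner of
order $k$.
\par\noindent $(3')_k$ The bundle $S(\xi)\to B$ has a planner of order
$k$.
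\par\noindent $(4)_k$ The class
$\gamma(\tau)^k\in\omega^0(S(\xi);\,-k\tau)$ is zero.
\smallskip

The least values of $k$ for which $(3)_k$, $(3')_k$ and $(4)_k$ hold are
$\TC^M(\xi)$, $\TC(\xi)$ and $\nu(\xi)$, respectively. Crabb
\cite[Theorem 2.2, Proposition 2.6]{crabb} proves that each condition
implies the next, and that $(4)_k$ implies $(1)_k$ if
$\dim B<(2k-1)n-2$.

\begin{thm}\label{main}
Suppose that condition $(4)_k$ holds.
\par\noindent{\rm (a)}
If $\dim B<2kn-2$, then $(3)_k$ holds. In this range, therefore,
$(3)_k$, $(3')_k$ and $(4)_k$ are equivalent.
\par\noindent{\rm (b)}
If $kn$ is even, $i\geq1$ and $\dim B+n\leq2^i(ikn-2)+1$, then
$(1)_{ik}$ holds.
\end{thm}

For $i=1$ the range in (b) is Crabb's.

\begin{proof}
(a). By \cite[Lemma 2.1]{crabb}, the map on $D(\tau)$ given by
$$
\pi_\pm(u,w)=\frac{\pm(1-\|w\|^2)u+2w}{1+\|w\|^2}
$$
is as required in Lemma \ref{disc}, with $X=E=S(\xi)$. The condition on
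the dimension reads $\dim B+n<(2k+1)n-2$.
\par\noindent
(b). Apply Theorem \ref{mult} below to $\alpha=k\tau$.
\end{proof}

\begin{cor}\label{log}
For every $\xi$,
$$
\nu(\xi)\leq\TC(\xi)\leq\TC^M(\xi)\leq
(\nu(\xi)+1)\lceil\log_2(\dim B+n+1)\rceil .
$$
\end{cor}
\begin{proof}
Let $k$ be whichever of $\nu(\xi)$ and $\nu(\xi)+1$ is even, and let
$i=\lceil\log_2(\dim B+n+1)\rceil$. Then
$\dim B+n\leq2^i-1\leq2^i(ikn-2)+1$.
\end{proof}

The next theorem marks the limits of such results.

\begin{thm}\label{limits}
Let $n\geq2$. In each of the following cases there is a vector bundle
$\xi$ of dimension $n+1$, over a connected finite complex $B$, with the
stated properties.
\par\noindent{\rm (a)}
For $k\geq4$ and $(k-1)n\geq9$: $\dim B=2kn-2$, and $(4)_k$ holds but
$(3')_k$ fails.
\par\noindent{\rm (b)}
For $k\geq3$ and $(k-1)n\geq9$: $\dim B=(2k-1)n-2$, and $(3)_k$ holds
but $(2)_k$, and hence $(1)_k$, fails.
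\par\noindent{\rm (c)}
For any $l\geq1$: $\TC(\xi)>l$, although $\gamma(\tau)=0$ if $n$ is odd
and $\gamma(\tau)^2=0$ if $n$ is even.
\end{thm}

Parts (a) and (b) are proved in Section \ref{edge}, and part (c) in
Section \ref{large}.

\begin{rem}
By (b), the upper bound of Farber and Weinberger can be strict, and
Theorem \ref{main}(a) cannot be obtained by way of $(1)_k$. Theorem
\ref{main}(a) also verifies the parametrized Iwase--Sakai conjecture
$\TC^M=\TC$ of \cite{AD} for sphere bundles with
$\dim B<2n\,\TC(\xi)-2$. The general dimensional criterion in \cite{AD}
requires $\dim B<n\,\TC(\xi)-1$.
\end{rem}

We turn to the sequential invariants. Let $Z_r$ be the $r$-fold fibre
product of $S(\xi)$ over $B$, with points $(u_1,\ldots,u_r)$, and lift
$\tau$ to $Z_r$ by the first projection. For $2\leq j\leq r$, let
$L_j\to Z_r$ be the fibration of paths from $u_1$ to $u_j$ in the fibres
of $S(\xi)$, and let $L$ be the fibre product of $L_2,\ldots,L_r$. Then
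$\TC_r(\xi)$ is the least $l$ such that $Z_r$ is covered by $l+1$ open
sets over each of which $L$ has a section \cite[Sections 2 and 4]{FP}.
In particular, $\TC_2=\TC$.

Farber and Paul \cite[Section 4]{FP} show that $(1)_k$ implies
$\TC_r(\xi)\leq k+r-2$. We shall express their bound as a fibrewise map,
which can then be applied to a stable section. (For fibrewise
stabilization in the study of Lusternik--Schnirelmann category, compare
\cite{SST}.)

\begin{thm}\label{seq}
Let $r\geq2$.
\par\noindent{\rm (a)}
We have $\TC_r(\xi)\geq\nu(\xi)+r-2$.
\par\noindent{\rm (b)}
If $(4)_k$ holds and $\dim B<(2k+r-2)n-2$, then $\TC_r(\xi)\leq k+r-2$.
\par\noindent{\rm (c)}
If $n\geq2$, $k\geq r+2$ and $(k-1)n\geq9$, there is a bundle over a
finite complex of dimension $(2k+r-2)n-2$ which satisfies $(4)_k$ and
has $\TC_r(\xi)>k+r-2$.
\end{thm}
\begin{proof}
Stereographic projection from $u_1$ identifies the sphere containing
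$u_1$ with $\tau_{u_1}^+$, and $u_1$ with $\infty$.
\par\noindent
(a). The section $u_j$ of $\tau^+$ defines a class
$y_j\in\omega^0(Z_r;\,-\tau)$, which vanishes on any open set over which
$L_j$ has a section. The homotopy $v\mapsto(tv,v)$ of maps
$\tau^+\to(\tau\oplus\tau)^+$ shows that $y_j^2=\gamma(\tau)y_j$. Thus,
if $\TC_r(\xi)\leq k+r-2$ for some $k\geq0$, the product of $k+r-1$
classes
\begin{equation}\label{product}
y_2^k\cdot y_2y_3\cdots y_r=\gamma(\tau)^k\,y_2y_3\cdots y_r
\end{equation}
is zero. Now $Z_j\to Z_{j-1}$ is the bundle $\tau^+$, and multiplication
by $y_j$ is the Thom isomorphism from the stable cohomotopy of $Z_{j-1}$
to a direct summand in that of $Z_j$. So $\gamma(\tau)^k=0$ on
$Z_1=S(\xi)$.
\par\noindent
(b). Choose linear forms $\lambda_1,\ldots,\lambda_{k+r-1}$ on $\Rr^k$
such that, for each partition of the indices into at most $r-1$ classes,
the differences $\lambda_i-\lambda_{i'}$ within the classes span the
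dual of $\Rr^k$. A generic choice will do, since for each partition at
least $k$ of the differences can be prescribed freely.

Consider a point $(u_1,\ldots,u_r;s)$ of the bundle $S(k\tau)$ over
$Z_r$. Because $s\neq0$, the vectors
$a_i=(\lambda_i\otimes1)s\in\tau_{u_1}$ take at least $r$ distinct
values. The $k+r-1$ open sets
$$
U_i=\{(u_1,\ldots,u_r;s)\mid u_j\neq a_i\text{ for }j=2,\ldots,r\}
$$
therefore cover $S(k\tau)$. On $U_i$ the paths
$t\mapsto a_i+t^{-1}(u_j-a_i)$, $0\leq t\leq1$, from $\infty$ to $u_j$
define a section of the pullback of $L$. By Schwarz's theorem we obtain
a map $S(k\tau)\to L^{*(k+r-1)}$ over $Z_r$.

If $(4)_k$ holds, it follows that $L^{*(k+r-1)}$ has a stable section.
Its fibres are $((k+r-1)n-2)$-connected. By Proposition \ref{stable} it
has a section when $\dim B+rn\leq2(k+r-1)n-3$, which is the stated
range.
\par\noindent
(c). This is proved in Section \ref{edge}.
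\end{proof}

\begin{cor}
For every $\xi$, we have $\TC_r(\xi)=\nu(\xi)+r-2$ whenever $r\geq2$ and
$rn>\dim B+2$. \qed
\end{cor}

For the bundles of Theorem \ref{limits}(c), then, $\TC_2(\xi)$ is as
large as we please, while $\TC_r(\xi)$ is equal to $\TC_r(S^n)$ for all
large $r$.

\section{Projective bundles}\label{proj}
The positive results carry over to the other three settings of
\cite{crabb}. Call a planner \emph{symmetric} if each $U_i$ is invariant
under the interchange of factors and $\phi_i(-t,v,u)=\phi_i(t,u,v)$. Let
$\xi$ have dimension $n+1\geq2$ over $\Kk=\Rr$, $\mathbb{C}$ or
$\mathbb{H}$, and put $d=\dim_\Rr\Kk$. We consider three choices of $E$,
$X$ and $\alpha$.
\smallskip
\par\noindent (i) $E=P_\Kk(\xi)$; $X$ is the bundle of ordered pairs
$(L,M)$ of orthogonal lines, and $\alpha$ has fibre $\Hom_\Kk(L,M)$.
\par\noindent (ii) $E=P_\Kk(\xi)$; $X$ and $\alpha$ are the quotients of
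those in (i) by the involution $(L,M,f)\mapsto(M,L,f^*)$.
\par\noindent (iii) $\Kk=\Rr$ and $E=S(\xi)$; $X=P_\Rr(\xi)$, and
$\alpha$ is the quotient of $\tau$ by $(u,w)\mapsto(-u,w)$.

\begin{thm}
Suppose that $\gamma(\alpha)^k=0$. Then $E$ has a monoidal planner of
order $k$ if $\dim B<(2k-2n+2)d-2$ in cases {\rm (i)} and {\rm (ii)}, or
if $\dim B<2kn-2$ in case {\rm (iii)}. For any $B$, it has a monoidal
planner of order $ik$ if $k\dim\alpha$ is even and $2^i>\dim X$. In
cases {\rm (ii)} and {\rm (iii)} the planners can be taken to be
symmetric.
\end{thm}

The corresponding bounds in \cite{crabb} are $(2k-2n+1)d-2$ and
$(2k-1)n-2$, although the first assertion in case (ii) is implicit in
\cite[Remark 3.12]{crabb}.

\begin{proof}
In case (i), $\dim X=\dim B+(2n-1)d$, and Lemma \ref{disc} applies to
the map $\pi(L,M,f)=((1+f)L,(1+f^*)M)$ of \cite[Lemma 3.1]{crabb}. In
cases (ii) and (iii), solve the extension problem in the proof of Lemma
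\ref{disc} on the quotient and lift the solution to the double cover.
The involution interchanges $\pi_+$ and $\pi_-$, so the resulting
planner is symmetric.

Under the second hypothesis, $ik\alpha$ has a nowhere zero section by
Theorem \ref{mult}. The planner is then supplied by
\cite[Theorems 3.2, 3.11 and 2.11]{crabb}.
\end{proof}

\section{Multiples of a vector bundle}\label{multiples}
This section completes the proof of Theorem \ref{main}.

\begin{thm}\label{mult}
Let $\alpha$ be a real vector bundle of even dimension $a\geq2$ over a
compact ENR $X$, with $\gamma(\alpha)=0$. If $i\geq1$ and
$\dim X\leq2^i(ia-2)+1$, then $i\alpha$ has a nowhere zero section.
\end{thm}

We shall lift a stable section through the Goodwillie tower. Each extra
copy of $\alpha$ removes one obstruction, and at a given prime the
obstructions are exponentially sparse.

Write $P_jF$ for the $j$-excisive approximation to a homotopy functor
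$F$ of unbased spaces, and $P_jA$ for the value at $A$ of the
approximation to the identity. We need the following facts.
\smallskip
\par\noindent (G1) If $A$ is $c$-connected, $c\geq1$, then $A\to P_jA$
is $((j+1)c+1)$-connected. See \cite{calc2} and
\cite[Section 1]{calc3}.
\par\noindent (G2) The operation $P_j$ preserves fibre sequences. A
natural map $F(A)\to G(A)$ which is $((j+1)c-\text{const})$-connected
for $c$-connected $A$, for all large $c$, induces an equivalence
$P_jF\simeq P_jG$. See \cite[Section 1]{calc3}. In particular,
$P_1A\simeq\Lambda A$.
\par\noindent (G3) A $j$-homogeneous functor from unbased spaces to
based spaces is naturally equivalent, on finite complexes, to
$\Omega^\infty\bigl((C\wedge(\Sigma A)^{\wedge j})_{h\mathfrak S_j}\bigr)$
for some spectrum $C$ with an action of the symmetric group
$\mathfrak S_j$. This is the classification in
\cite[Sections 2--5]{calc3}; Section 4 there shows that such a functor
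is determined by its restriction to based spaces.
\par\noindent (G4) If $q\geq3$ is odd, $p$ is prime and $j>1$ is not a
power of $p$, then $P_jS^q\to P_{j-1}S^q$ is a $p$-local equivalence.
See \cite{AM}, and also \cite{ArD}.
\smallskip

The fibres of $S(\alpha)$ have no base point, so we need Goodwillie's
delooping of the tower in its unbased form. We include a proof; the use
of a mapping cone follows \cite{ABFJ}.

\begin{lem}\label{deloop}
For $j\geq2$ there is a fibre sequence $P_jA\to P_{j-1}A\to R_jA$,
natural in the unbased space $A$, in which $R_j$ is a $j$-homogeneous
functor to based spaces.
\end{lem}
\begin{proof}
Let $G(A)$ be the mapping cone of $P_jA\to P_{j-1}A$, based at the
vertex. If $A$ is $c$-connected, $c\geq1$, this map is
$(jc+1)$-connected and $P_jA$ is $c$-connected, by (G1). By the
Blakers--Massey theorem, the map from $P_jA$ to the homotopy fibre of
$P_{j-1}A\to G(A)$ is $((j+1)c+1)$-connected. Applying $P_j$ and using
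(G2), we obtain the fibre sequence with $R_j=P_jG$. Since $G(A)$ is
$(jc+1)$-connected, $P_{j-1}R_j\simeq P_{j-1}G$ is trivial, again by
(G2).
\end{proof}

\begin{lem}\label{null}
Let $\alpha$ and $\beta$ be vector bundles over $X$, with
$\gamma(\alpha)=0$. Then $R_jS(\beta)\to R_jS(\beta\oplus\alpha)$ is
fibrewise null-homotopic.
\end{lem}
\begin{proof}
We have $\Sigma S(\beta)=\beta^+$. By (G3), the map is induced by the
inclusion of $(\beta^+)^{\wedge j}$ in
$(\beta^+)^{\wedge j}\wedge(\alpha^+)^{\wedge j}$. This factors
equivariantly through $(\beta^+)^{\wedge j}\wedge\alpha^+$, where
$\alpha$ is the diagonal in $j\alpha$ and has the trivial action. So, if
$\mathcal D$ denotes the fibrewise spectrum
$(C\wedge(\beta^+)^{\wedge j})_{h\mathfrak S_j}$, the map of spectra
factors through
$1\wedge\gamma(\alpha):\mathcal D\to\mathcal D\wedge\alpha^+$, which is
null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
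If $a=2$, the only obstruction to a section of $S(\alpha)$ is the
twisted integral Euler class, which is the Hurewicz image of
$\gamma(\alpha)$. So assume that $a\geq4$.

Choose a section of $P_1S(\alpha)=\Lambda S(\alpha)$, and let $\sigma_i$
be its image in $P_1S(i\alpha)$. Let $Y(i)$ and $Y_j(i)$ be the
fibrations over $X$ obtained as the homotopy pullbacks along $\sigma_i$
of
$$
S(i\alpha)\to P_1S(i\alpha)\quad\text{and}\quad
P_jS(i\alpha)\to P_1S(i\alpha).
$$
Their fibres are simply connected, by (G1), and $Y_1(i)\simeq X$. Lemma
\ref{deloop} gives fibre sequences over $X$
\begin{equation}\label{tower}
Y_j(i)\to Y_{j-1}(i)\to R_jS(i\alpha),
\end{equation}
compatible with the passage from $i$ to $i+1$. We may replace each fibre
of the last term by its base component, which is simply connected by the
exact homotopy sequence. The sequences \eqref{tower} then remain fibre
sequences after fibrewise localization at a prime $p$. The fibre of
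$S(i\alpha)$ is an odd sphere. So, by (G4),
$Y_j(i)_{(p)}\to Y_{j-1}(i)_{(p)}$ is an equivalence unless $j$ is a
power of $p$.

We claim that $Y_{p^i-1}(i)_{(p)}$ has a section for every $i\geq1$. For
$i=1$ its fibres are contractible. Suppose that we have a section for
some $i$, and put $j=p^i$. Its image in $Y_{j-1}(i+1)_{(p)}$ maps to a
null-homotopic section of $R_jS((i+1)\alpha)_{(p)}$, by Lemma
\ref{null}. That image therefore lifts to
$Y_j(i+1)_{(p)}\simeq Y_{pj-1}(i+1)_{(p)}$, and the claim follows by
induction.

By (G1), the map $Y(i)\to Y_{p^i-1}(i)$ is $(p^i(ia-2)+1)$-connected,
and so is its localization. The hypothesis on $\dim X$ now shows that
$Y(i)_{(p)}$ has a section for every prime $p$. The fibre of $Y(i)$ is
the homotopy fibre of $S^{ia-1}\to QS^{ia-1}$, whose homotopy groups are
finite by Serre's theorem. Hence $Y(i)$ is equivalent to the fibre
product over $X$ of all the $Y(i)_{(p)}$, and has a section. The image
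of this section is a section of $S(i\alpha)$.
\end{proof}

\section{Bundles at the edge of the range}\label{edge}
Here we prove Theorem \ref{limits}(a), (b) and Theorem \ref{seq}(c). Fix
$n\geq2$, $r\geq1$ and $k\geq r+2$ with $(k-1)n\geq9$, and put
$$
m=(k-1)n-1,\qquad e=rn,\qquad N=m+e,\qquad M=(S^n)^r.
$$
Then $m\geq8$, $e<m$ and $2m+e=(2k+r-2)n-2$.

Let $L_1\to Z_r$ be the fibration of paths from $u_1$ to $-u_1$. Define
a join of $k+r-1$ fibrations over $Z_r$ by
$$
J=L_1^{*k}\ \text{ if }r=1,\qquad
J=L_2^{*k}*L_2*L_3*\cdots*L_r\ \text{ if }r\geq2.
$$
Its fibre is $(N-1)$-connected and has $H^N=\Ff_2$.

\begin{prop}\label{example}
There is a vector bundle $\xi$ of dimension $n+1$, over a connected
finite complex $B$ with $\dim B\leq2m+e$, such that $\gamma(\tau)^k=0$
and $J$ has no section.
\end{prop}

This gives the three assertions. If $r\geq2$, the inequality
$\TC_r(\xi)\leq k+r-2$ would provide a section of $J$, because $L$ maps
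to each $L_j$. If $r=1$, condition $(2)_k$ would provide one, while
$(3)_k$ holds by Theorem \ref{main}(a). The dimension of $B$ cannot be
less than $2m+e$, by Theorem \ref{seq}(b) or, for $r=1$, by Crabb's
theorem.

We recall the homology of iterated loop spaces from \cite{CLM}. In
positive degrees less than $3m$, $H^*(QS^m)$ has a basis consisting of
$\iota$, of degree $m$, and classes $h_i$ of degree $2m+i$,
$0\leq i<m$, dual to the Dyer--Lashof operations on the fundamental
class. In these degrees $H^*(\Omega^iS^{m+i})$ has as a basis the
restrictions of $\iota,h_0,\ldots,h_{i-1}$. We have $Sq^1h_{i-1}=h_i$ if
$m+i$ is even. The iterated cohomology suspension
$\tilde H^{*+e}(QS^N)\to H^*(QS^m)$ takes $\iota$ to $\iota$ and $h_0$
to $h_e$.

Let $K$ be a finite complex of dimension at most $2m+e$ with a
$(2m+e)$-connected map $\kappa:K\to QS^m$. The first lemma is a variant,
for skeleta, of the atomicity theorems for loop spaces of spheres
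(compare \cite{CPS}).

\begin{lem}\label{atomic}
If $g:K\to QS^m$ has $g^*\iota\neq0$, then $g^*h_i\neq0$ for
$0\leq i\leq e$.
\end{lem}
\begin{proof}
We use induction on $i$. Note that $\kappa^*$ is bijective in degrees
less than $2m+e$ and injective in degree $2m+e$.

Suppose that $i=0$ and $m$ is even. The groups $H^m(QS^m;\Zz)$ and
$H^{2m}(QS^m;\Zz)$ are infinite cyclic, with generators $x$ and $y$ such
that $x^2=2y$, as in $\Omega S^{m+1}$. We have $g^*x=b\,\kappa^*x$ with
$b$ odd, so $g^*y=b^2\kappa^*y$ and $g^*h_0\neq0$.

If $i>0$ and $m+i$ is even, then $g^*h_{i-1}=\kappa^*h_{i-1}$ by
induction. Applying $Sq^1$ gives $g^*h_i=\kappa^*h_i\neq0$.

Finally, suppose that $q=m+i$ is odd and that $g^*h_i=0$. The first
non-zero homotopy group of the pair $(QS^m,\Omega^iS^q)$ lies in degree
$2m+i$ and is $\pi_{2q}(QS^q,S^q)=\Zz/2$. The fundamental class of the
pair maps to $h_i$, because $H^{2m+i}(\Omega^iS^q)=0$. So the
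restriction of $g$ to the $(2m+i)$-skeleton $K'$ compresses to a map
$g':K'\to\Omega^iS^q$. On $\Ff_2$-homology, $g'$ is bijective in degrees
less than $2m+i$, by induction, and is trivially surjective in degree
$2m+i$. It therefore induces a $2$-local isomorphism from
$\pi_{2m+i-1}(K')=\pi^s_{q-1}$ to
$\pi_{2m+i-1}(\Omega^iS^q)=\pi_{2q-1}(S^q)$.

But the stabilization $\pi_{2q-1}(S^q)\to\pi^s_{q-1}$ is a surjection of
finite groups whose kernel is generated by the Whitehead square. As $q$
is odd and $q>7$, the kernel has order $2$, by \cite{adams}. This is a
contradiction.
\end{proof}

\begin{lem}\label{nomap}
Every map $f:K\times M\to S^N$ is zero on $H^N$.
\end{lem}
\begin{proof}
Let $\tilde f$ be the composite with $S^N\subset QS^N$, so that
$\tilde f^*h_0=0$. By the stable splitting of a product of spheres,
$\tilde f$ is a sum of maps $f_I$, $I\subseteq\{1,\ldots,r\}$, where
$f_I$ factors through the projection to $K_+\wedge S^{n|I|}$. If $I$ is
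a proper subset, this space has dimension less than $2N$. It also has no
cohomology in degree $N$, since $m<N-n|I|<2m$. Thus $f_I^*\iota=0$ and
$f_I^*h_0=0$.

The remaining summand is adjoint to a map $g:K\to\Omega^eQS^N=QS^m$. The
class $\iota$ is primitive, and $h_0$ is primitive modulo
$\iota\otimes\iota$. Hence, writing $\mu$ for the generator of $H^e(M)$,
we have
$$
\tilde f^*\iota=g^*\iota\times\mu,\qquad
0=\tilde f^*h_0=g^*h_e\times\mu .
$$
By Lemma \ref{atomic}, $g^*\iota=0$.
\end{proof}

\begin{lem}\label{retract}
If $B$ is a point, so that $Z_r=M$, there is a map $J\to S^N$ whose
restriction to a fibre is non-zero on $H^N$.
\end{lem}
\begin{proof}
If a space $A$ has a base point $a$, collapsing the cone $\{a\}*A'$
gives a natural equivalence $A*A'\simeq A\wedge\Sigma A'$. Evaluation of
paths is a fibrewise pointed map $\Sigma L_j\to\tau^+=\Sigma S(\tau)$,
and is an isomorphism on $H^n$ of the fibres. So, for any fibration
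$A\to M$ with a section, we obtain a fibrewise map
$$
A*L_j\simeq A\wedge\Sigma L_j\to A\wedge\Sigma S(\tau)\simeq A*S(\tau).
$$
Use this to replace the factors of $J$ by $S(\tau)$, one at a time. At
each step the join $A$ of the other $k+r-2$ factors has
$((k+r-2)n-2)$-connected fibres, and so has a section over $M$, because
$k\geq3$. The result is a fibrewise map $J\to S((k+r-1)\tau)$ which is
an isomorphism on $H^N$ of the fibres. The bundle $(k+r-1)\tau$ is
lifted from a stably trivial bundle of dimension greater than $n$ over
$S^n$. It is therefore trivial, and we may project to $S^N$.
\end{proof}

The examples are universal ones. Given a vector bundle $\xi$ of
dimension $n+1$ over a space $B_0$, and any $k\geq1$, let
$\mathcal E_k\to B_0$ be the fibration whose fibre at $b$ is the space
of sections of $\Lambda S(k\tau)$ over the sphere $S(\xi_b)$. For any
map from a finite complex $B$ to $\mathcal E_k$, evaluation gives a
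stable section of $S(k\tau)$ for the pullback of $\xi$ to $B$. That
pullback thus satisfies $(4)_k$.

\begin{proof}[Proof of Proposition \ref{example}]
Take the universal bundle over $B_0=BSO(n+1)$. As $k\tau$ is trivial
over $S^n$, the fibre of $\mathcal E_k$ is
$$
F\simeq\Map(S^n,QS^{kn-1})\simeq QS^m\times QS^{m+n}.
$$
So $\mathcal E_k$ is simply connected and of finite type. Choose a
finite complex $B$ of dimension at most $2m+e$ with a
$(2m+e)$-connected map $B\to\mathcal E_k$. We must show that $J$ has no
section for the induced bundle over $B$.

Let $F'$ be the homotopy fibre of $B\to B_0$. The map $F'\to F$ is
$(2m+e)$-connected, so $\kappa:K\to QS^m\subset F$ lifts to $F'$. The
lift defines a map of pairs $(CK,K)\to(B_0,B)$, where $CK$ is the cone,
and this map is an isomorphism on $H^{m+1}=\Ff_2$. Let
$x\in H^{m+1}(B_0,B)$ be the generator. We write $Z_s(B_0)$ and $Z_s(B)$
for the $s$-fold fibre products over the two bases, and $p$ for the
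projection of $Z_1$ to the base. Thus $Z_1(B_0)\simeq BSO(n)$.

\smallskip\noindent\emph{Step 1. An invariant of a section.}
Let $T\to Z_s(B_0)$ be either $\Lambda S(k\tau)$, with $s=1$, or $J$,
with $s=r$. In both cases the cohomology of the fibre begins with
$\Ff_2$ in degree $q=m+sn$. The restriction $T'$ of $T$ to a fibre
$(S^n)^s$ admits a map $\rho$, to $QS^q$ or to $S^q$ respectively, which
is non-zero on that group. It is given by the trivialization of $k\tau$
in the first case and by Lemma \ref{retract} in the second. The Thom
class of $T'$ is then the coboundary of $\rho^*\iota$.

A section of $T$ over $Z_s(B)$ pulls the Thom class of $T$ back to a
class
$$
\bar w\in H^{q+1}(Z_s(B_0),Z_s(B))
$$
which lifts $w(T)$. The integral of $\bar w$ over the fibre $(S^n)^s$ is
$\epsilon x$ for some $\epsilon\in\Ff_2$. Pulling back to $(CK,K)$, we
see that $\epsilon=1$ exactly when the composite of $\rho$ with the map
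$K\times(S^n)^s\to T'$ given by the section is non-zero on $H^q$.

\smallskip\noindent\emph{Step 2. The map
$H^{kn}(B_0,B)\to H^{kn}(B_0)$ is zero.}
Apply Step 1 to the tautological section of $\Lambda S(k\tau)$. The map
$K\times S^n\to QS^{m+n}$ is adjoint to $\kappa$, so $\epsilon=1$ and
$x=p_!\bar w$. By the Gysin sequence, $w_{n+1}(\xi)\,x=0$. Moreover, the
image of $x$ in $H^*(B_0)$ is
$p_!(w_n(\tau)^k)=p_!p^*(w_n(\xi)^k)=0$.

Now consider the Serre spectral sequence
$$
E_2^{i,j}=H^i(B_0)\otimes\tilde H^{j-1}(F')\ \Longrightarrow\
H^{i+j}(B_0,B).
$$
Since $n<m$, the only non-zero rows with $j\leq kn$ are $j=m+1$,
generated by $x$, and $j=kn$, generated by a single class $x'$. The
non-zero element $w_{n+1}(\xi)\otimes x$ must be a boundary, and the
only possibility is that it equals $d_{n+1}x'$. So $x'$ does not
survive, and $H^{kn}(B_0,B)=H^n(B_0)\cdot x$. This group maps to zero in
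$H^{kn}(B_0)$, because $x$ does.

\smallskip\noindent\emph{Step 3. The contradiction.}
Suppose that $J$ has a section over $Z_r(B)$. By Lemma \ref{nomap}, its
invariant $\epsilon$ is zero. Let $v\in H^{kn}(Z_1(B_0),Z_1(B))$ be the
integral of its class $\bar w$ along $Z_r\to Z_1$. Then $p_!v=0$, so
that $v\in p^*H^{kn}(B_0,B)$ by the Gysin sequence. By Step 2, $v$ maps
to zero in $H^{kn}(Z_1(B_0))$.

On the other hand, the image of $v$ is the integral of $w(J)$ along
$Z_r\to Z_1$. The inclusion of the shortest geodesics $S(\tau)$ in $L_1$
shows that $w(L_1)=w_n(\tau)$. For $j\geq2$, $L_j$ is equivalent over
$Z_r$ to the subspace $u_j=u_1$, so $w(L_j)$ is the mod $2$ Hurewicz
image of the Thom class $y_j$. The identity \eqref{product} now shows
that, for every $r$, the integral is $w_n(\tau)^k$. This class is
non-zero in $H^*(BSO(n))$, since $n\geq2$.
\end{proof}

\section{Bundles of large complexity}\label{large}
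It remains to prove Theorem \ref{limits}(c). We use McGibbon's theorem
\cite{mcgibbon}: \emph{if $G$ is a connected infinite loop space whose
fundamental group is a torsion group, and $Y$ is a finite nilpotent
complex, then the space of based maps from $G$ to the profinite
completion of $Y$ is weakly contractible.} For simply connected $Y$ the
same holds for the $2$-completion $\hat Y$, which is a factor of the
profinite completion.

\begin{proof}[Proof of Theorem \ref{limits}(c)]
Put $k=1$ if $n$ is odd and $k=2$ if $n$ is even. Let $\alpha$ be the
universal bundle over $B_0=BSO(n)$, and form $\mathcal E_k\to B_0$, as
in Section \ref{edge}, for $\xi=\Rr\oplus\alpha$. The fibre $F$ is not
empty, because $k\tau$ has a nowhere zero section over $S^n$. It is the
space of paths between two points in the infinite loop space of sections
of $Q((k\tau)^+)$ over $S^n$. So $F$ is equivalent to an infinite loop
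space, and its homotopy groups are finitely generated.

Let $\mathcal U$ be the universal cover of a component of
$\mathcal E_k$, and let $G$ be the fibre of $\mathcal U\to B_0$. Then
$G$ is a connected covering space of a component of $F$, and is again
equivalent to an infinite loop space. Its fundamental group is the
cokernel of $\pi_2(\mathcal U)\to\pi_2(B_0)$, which is finite if
$n\geq3$. If $n=2$, we choose the component with more care. Over
$S^2\subset BSO(2)$ the space $S(\xi)$ has dimension $4$, and the
integral Euler class of $2\tau$ is the lift of the Pontryagin class
$p_1(\xi)=0$. Hence $2\tau$ has a nowhere zero section there, and $S^2$
lifts to $\mathcal E_k$. For the component containing the lift,
$\pi_1(G)=0$. So McGibbon's theorem applies to $G$ in all cases.

The space $\mathcal U$ is weakly equivalent to a complex with connected
finite skeleta $B_1\subseteq B_2\subseteq\cdots$. The pullback of $\xi$
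to each $B_s$ satisfies $(4)_k$. Suppose, for a contradiction, that all
these bundles have $\TC\leq l$.

Let $T\to B_0$ be the $(l+1)$-fold join of the fibration of paths from
$(1,0)$ to $(-1,0)$ in the fibres of $S(\Rr\oplus\alpha)$. Restricting a
planner to this pair of points, we see that $T$ has a section over every
$B_s$. We also have $w(T)=w_n(\alpha)^{l+1}\neq0$.

The fibre $\Phi=(\Omega S^n)^{*(l+1)}$ of $T$ is simply connected and of
finite type. It is the homotopy fibre of the inclusion of the fat wedge
in $(S^n)^{l+1}$, which is a map of simply connected finite complexes.
Completion at $2$ preserves this fibre sequence. Therefore
$\Map_*(G,\hat\Phi)$ is weakly contractible, and the inclusion of the
constant maps
\begin{equation}\label{constant}
\hat\Phi\to\Map(G,\hat\Phi)
\end{equation}
is a weak equivalence.

Next comes a compactness argument in the manner of Sullivan. The
fibrewise $2$-completion $\hat T$ of $T$ is the homotopy limit of the
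fibrewise Bousfield--Kan tower $(T_s)$ for $\Ff_2$, whose fibres are
connected and have finite homotopy groups \cite{BK}. Let $\Gamma_s$ be
the space of sections of $T_s$ over $B_s$. The sets $\pi_0(\Gamma_s)$
are finite and non-empty, so their inverse limit is non-empty. Hence the
homotopy limit of the tower $(\Gamma_s)$ is non-empty. In other words,
$\hat T$ has a section over $\mathcal U$.

We finish as in Zabrodsky's lemma. Sections of $\hat T$ over
$\mathcal U$ are the sections of a fibration over $B_0$ with fibre
$\Map(G,\hat\Phi)$. By \eqref{constant}, that fibration is equivalent to
$\hat T$. So $\hat T\to B_0$ has a section, and
$H^*(B_0)\to H^*(\hat T)\cong H^*(T)$ is injective. But the non-zero
class $w(T)$ lies in the kernel. This contradiction shows that $\TC>l$
for the bundle over some $B_s$.
\end{proof}

\end{document}
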